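\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Planar polynomials which are quadratic in $\sqrt{X}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to equivalence, the only known non-quadratic planar functions are the
Coulter--Matthews monomials, which become quadratic when their argument is
replaced by a square. We classify all planar functions having this property on
both the squares and the nonsquares. The classification holds over every finite
field of odd order, with no restriction on the degree or on the number of
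terms. Such functions exist only in characteristic $3$, where each is
equivalent to a Coulter--Matthews monomial. We prove the same result for bent
functions.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a power $q=p^n$. A function $f\colon\F_q\to\F_q$ is
\emph{planar} when $x\mapsto f(x+b)-f(x)$ permutes $\F_q$ for each
$b\in\F_q^*$. Dembowski and Ostrom \cite{DO} introduced these functions as a
source of projective planes. Call $f$ \emph{quadratic} if it is induced by a
polynomial whose exponents all have the form $p^i+p^j$. Dembowski and Ostrom
raised the possibility that every planar function is quadratic, apart from
additive and constant terms. This is still open for $p\ge5$. For $p=3$ it was
refuted by Coulter and Matthews \cite{CM}, who showed that
\begin{equation}\label{cm}
x\mapsto x^{(3^k+1)/2}\qquad\text{with }k>0\text{ and }\gcd(k,2n)=1
\end{equation}
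is planar on $\F_{3^n}$. No essentially different counterexample is known
\cite{BB}.

There is an obvious place to look for one. Linear combinations of quadratic
monomials yield far more planar functions than the monomials themselves do;
for suitable $n$ the number of inequivalent ones is exponential in $n$
\cite{GK}. So one should examine linear combinations of monomials resembling
\eqref{cm}. We say that $f$ is \emph{half-quadratic} if $y\mapsto f(cy^2)$ is
quadratic for every $c\in\F_q^*$. Equivalently, $f$ is induced by a polynomial
whose exponents $t$ are positive and satisfy congruences of the form
\[
2t\equiv p^i+p^j\pmod{q-1}.
\]
The quadratic functions attached to the squares and to the nonsquares can be
chosen independently, so there are $q^{n(n+1)}$ half-quadratic functions. We
determine which of them are planar.

\begin{thm}\label{main}
A half-quadratic function $f\colon\F_q\to\F_q$ is planar if and only if $p=3$
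and
\[
f(x)=L\bigl(x^{(3^k+1)/2}\bigr)+M(x),
\]
where $k$ is a positive integer coprime to $2n$, the maps
$L,M\colon\F_q\to\F_q$ are additive, and $L$ is bijective.
\end{thm}

The essential restriction already comes from a single coordinate of $f$. Let
$\Tr\colon\F_q\to\F_p$ be the trace, let $\zeta:=e^{2\pi i/p}$, and for
$F\colon\F_q\to\F_p$ put
\[
W_F(c):=\sum_{x\in\F_q}\zeta^{F(x)+\Tr(cx)}.
\]
Then $F$ is \emph{bent} if $|W_F(c)|^2=q$ for all $c\in\F_q$. By orthogonality
of characters, $f$ is planar exactly when $\Tr(uf)$ is bent for every
$u\in\F_q^*$.

\begin{thm}\label{bent}
A half-quadratic function $F\colon\F_q\to\F_p$ is bent if and only if $p=3$ and
\[
F(x)=\Tr\bigl(ax^{(3^k+1)/2}+bx\bigr),
\]
where $a\in\F_q^*$, $b\in\F_q$, and $k$ is a positive integer coprime to $2n$.
\end{thm}

Previous classifications which allow non-quadratic functions generally restrict
either the degree or the field. Planar monomials of degree at most about
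$q^{1/4}$ were determined by Zieve \cite{Z}, and partial results for
polynomials are due to Caullery, Schmidt and Zhou \cite{CSZ}. The corresponding
low-degree problem in characteristic $2$ was solved by M\"uller and Zieve
\cite{MZ} for monomials, and by Bartoli and Schmidt \cite{BS} for polynomials.
These papers depend on Weil's bound. Beierle and Beyne \cite{BB} removed the
degree restriction for monomials when $p>5$ and $n$ is a power of $2$. The
polynomials in Theorem~\ref{main} may have $n(n+1)$ terms and degree comparable
to $q$, and the field is arbitrary. On the other hand, the theorem concerns one
class of polynomials only. It does not settle the question of Dembowski and
Ostrom for $p\ge5$, even for monomials.

The proof begins by writing $W_F(c)$ as the average of two quadratic Gauss
sums. For monomials this is a familiar device in the study of
cross-correlation; see for instance \cite{LF}. The use of the $p$-divisibility
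of $W_F(c)$ is also standard \cite{Hou,BB}. Our new observation is that, in
characteristic $3$, bentness forces two symmetric matrices to have the same
proper principal minors but different determinants. Such matrices must be
supported on a cycle, and this cycle yields the exponent $(3^k+1)/2$.

\section{The main result}

We first isolate the fact about matrices which we need.

\begin{defn}
The \emph{graph} of a symmetric matrix $B=(B_{ij})_{0\le i,j<n}$ has vertices
$0,\dots,n-1$, with distinct vertices $i,j$ adjacent when $B_{ij}\ne0$. For a
set $I$ of vertices, $B_I$ is the submatrix with rows and columns in $I$. The
empty matrix has determinant $1$.
\end{defn}

\begin{lemma}\label{minors}
Let $n\ge3$, and let $B,B'$ be symmetric $n\times n$ matrices over a field of
odd characteristic. Suppose that $\det B_I=\det B'_I$ whenever $|I|<n$, but
$\det B\ne\det B'$. Then $B'_{ij}=\pm B_{ij}$ for all $i,j$, and the common
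graph of $B$ and $B'$ is a cycle of length $n$.
\end{lemma}

\begin{proof}
The minors of sizes $1$ and $2$ show that $B'_{ii}=B_{ii}$ and
$(B'_{ij})^2=B_{ij}^2$. Thus the two matrices have the same graph, and each
edge $\{i,j\}$ carries a sign $\epsilon_{ij}:=B'_{ij}/B_{ij}\in\{1,-1\}$. For a
cycle $C$ in the graph, let $\epsilon(C)$ be the product of the signs of its
edges.

Suppose that $C$ has no chord, and let $I$ be its set of vertices. A
permutation which contributes to $\det B_I$ is either a product of disjoint
transpositions or one of the two rotations of $C$ by one step. Permutations of
the first kind contribute equally to $\det B_I$ and $\det B'_I$. Hence
\[
\det B_I-\det B'_I=\pm2\bigl(1-\epsilon(C)\bigr)\prod_{\{i,j\}\in C}B_{ij}.
\]
If the graph is not a cycle of length $n$, then every chordless cycle has
fewer than $n$ vertices, and so satisfies $\epsilon(C)=1$. A chord splits a
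cycle $C$ into two shorter cycles $C_1,C_2$ with
$\epsilon(C)=\epsilon(C_1)\epsilon(C_2)$, so by induction $\epsilon(C)=1$ for
every cycle. Therefore there are signs $s_i$ with $\epsilon_{ij}=s_is_j$ on
every edge. For $S:=\diag(s_0,\dots,s_{n-1})$ we get $B'=SBS$, contrary to
$\det B\ne\det B'$.
\end{proof}

\begin{remark}
The role of chordless cycles in recovering a symmetric matrix from its
principal minors is well known; see \cite{ES,RKT}. We have included the short
argument in order to have the precise statement above.
\end{remark}

We also use the classical evaluation of quadratic Gauss sums. Put
$g:=\sum_{z\in\F_p}\zeta^{z^2}$, so that $g^2=(-1)^{(p-1)/2}p$. Let $Q$ be a
quadratic form on an $n$-dimensional $\F_p$-vector space $V$. Write $r$ for the
dimension of its radical, and $\disc Q$ for the determinant of the symmetric
matrix representing $Q$ in a chosen basis. Diagonalizing $Q$ gives
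\begin{equation}\label{gauss}
\sum_{y\in V}\zeta^{Q(y)}=\pm g^{n+r},
\end{equation}
and when $r=0$ the sign is the Legendre symbol of $\disc Q$.

\begin{proof}[Proof of Theorem~\ref{bent}]
The listed functions are bent because \eqref{cm} is planar \cite{CM}.
Conversely, let $F$ be half-quadratic and bent. Consider the two
$n$-dimensional $\F_p$-vector spaces
\[
V_\pm:=\{y\in\F_{q^2}: y^q=\pm y\}.
\]
Here $V_+=\F_q$, and $V_-=\sqrt{\nu}\,\F_q$ for any nonsquare $\nu\in\F_q$. For
$c\in\F_q$ the function
\[
Q_c^\pm(y):=F(y^2)+\Tr(cy^2)
\]
is therefore a quadratic form on $V_\pm$. Squaring maps the disjoint union of
$V_+$ and $V_-$ two-to-one onto $\F_q$, so
\begin{equation}\label{split}
2W_F(c)=\sum_{y\in V_+}\zeta^{Q_c^+(y)}+\sum_{y\in V_-}\zeta^{Q_c^-(y)}.
\end{equation}

We first show that $p=3$. Every linear form on $\F_q$ is $y\mapsto\Tr(2cy)$ for
some $c$. So we can choose $c$ such that $1$ lies in the radical of $Q_c^+$. By
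\eqref{gauss} and \eqref{split}, we then have $|g^r\pm g^s|=2$ for some
integers $r\ge1$ and $s\ge0$. If $s\ge1$ then $|g^r\pm g^s|^2=4$ is $p$ times
an algebraic integer, which is absurd. Thus $|g^r\pm1|=2$, whence
$p^{r/2}\le3$. If $p\ge5$ this leaves only $r=1$ and $p\in\{5,7\}$. Since
neither $|\sqrt5\pm1|$ nor $|\sqrt{-7}\pm1|$ equals $2$, we conclude that
$p=3$.

Now $\Z[\zeta]/(g)=\F_3$, and each element of $\F_3$ is congruent to its own
Legendre symbol. By \eqref{gauss} and \eqref{split}, the number $2W_F(c)/g^n$
lies in $\Z[\zeta]$, and its image in $\F_3$ is $\disc Q_c^++\disc Q_c^-$. This
holds also when one or both forms are degenerate. Since $2W_F(c)/g^n$ has norm
$4$, it is not divisible by $g$. Hence
\begin{equation}\label{nonzero}
\disc Q_c^++\disc Q_c^-\in\{1,-1\}\qquad\text{for all }c\in\F_q.
\end{equation}

We next compute these discriminants. Put $y_i:=y^{3^i}$ for $i\ge0$. If
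$e_0,\dots,e_{n-1}$ is a basis of $V_\pm$ over $\F_3$, then the Moore
determinant $\Delta_\pm:=\det(e_j^{3^i})_{0\le i,j<n}$ is nonzero. Thus there
is a unique symmetric matrix $B^\pm$ over $\F_{q^2}$ such that
\[
F(y^2)=\sum_{0\le i,j<n}B^\pm_{ij}y_iy_j\qquad\text{for all }y\in V_\pm.
\]
Cubing $\Delta_\pm$ permutes its rows cyclically and multiplies one row by
$\pm1$, so $\Delta_\pm^2=\pm(-1)^{n-1}$. With
$D(X):=\diag(X,X^3,\dots,X^{3^{n-1}})$, we obtain
\[
\disc Q_c^\pm=\Delta_\pm^2\det\bigl(B^\pm+D(c)\bigr)
=\pm(-1)^{n-1}\det\bigl(B^\pm+D(c)\bigr).
\]
Therefore \eqref{nonzero} says that the polynomial
\begin{align*}
H(X)&:=\det\bigl(B^++D(X)\bigr)-\det\bigl(B^-+D(X)\bigr)\\
&\phantom{:}=\sum_{I\subseteq\{0,\dots,n-1\}}
\bigl(\det B^+_I-\det B^-_I\bigr)\prod_{i\notin I}X^{3^i}
\end{align*}
satisfies $H(c)^2=1$ for every $c\in\F_q$. But $\deg H\le(q-1)/2$, so $H^2-1$
has $q$ roots and degree less than $q$. It follows that $H$ is a nonzero
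constant. Distinct sets $I$ give distinct powers of $X$, and so
\begin{equation}\label{equal}
\det B^+_I=\det B^-_I\ \text{ for }|I|<n,\qquad \det B^+\ne\det B^-.
\end{equation}

It remains to recover $F$ from \eqref{equal}. If $n=1$ then $F(0)=0$ gives
$F(x)=ax^2+bx$, where $a\ne0$ because additive functions are not bent. So
assume $n\ge2$. We have $F(y^2)^3=F(y^2)$, and $y_n=\pm y_0$ on $V_\pm$. Thus
the uniqueness of $B^\pm$ shows that, for either of the matrices $B=B^\pm$,
\begin{equation}\label{frob}
B_{i+1,i+1}=B_{ii}^3\qquad\text{and}\qquad
B_{i+1,j+1}\in\{B_{ij}^3,-B_{ij}^3\},
\end{equation}
with indices read modulo $n$. By \eqref{equal} the two matrices have the same
diagonal, and by \eqref{frob} this is the diagonal of $D(b)$ for some
$b\in\F_q$. Put $F_0(x):=F(x)-\Tr(bx)$. Its matrices are obtained from $B^\pm$
by setting the diagonal entries to zero.

If $n=2$ then $F_0(y^2)$ is a constant multiple of $y^4$ on each of $V_+$ and
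$V_-$. On each space at most three such multiples take values in $\F_3$, so
there are at most nine possibilities for $F_0$. The nine functions
$\Tr(ax^2)$ with $a\in\F_9$ are distinct and have this form, since
$y^{12}=\pm y^4$ on $V_\pm$. Hence $F_0(x)=\Tr(ax^2)$, and again $a\ne0$.

Finally let $n\ge3$. By Lemma~\ref{minors}, the common graph of $B^+$ and $B^-$
is a cycle of length $n$. By \eqref{frob} it is preserved by $i\mapsto i+1$.
Its edges are therefore the pairs $\{i,i+k\}$ modulo $n$, where $0<k<n$ and
$\gcd(k,n)=1$. Replacing $k$ by $n-k$ if necessary, we may assume that $k$ is
odd. On $V_\pm$ we can now write $F_0(y^2)$ uniquely as
$\sum_{i=0}^{n-1}c_iy_iy_{i+k}$, with all $c_i$ nonzero. Cubing this expression
and using $y_ny_{n+k}=y_0y_k$, we find that $c_i=c_0^{3^i}$ and $c_0\in\F_q$.
Thus there are $a_+,a_-\in\F_q^*$ with
\begin{equation}\label{halves}
F_0(y^2)=\Tr\bigl(a_\pm y^{3^k+1}\bigr)\qquad\text{for all }y\in V_\pm.
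\end{equation}
Since $a_\pm=2B^\pm_{0k}$, Lemma~\ref{minors} gives $a_-=\delta a_+$ with
$\delta\in\{1,-1\}$. If $\delta=1$ then $F_0(x)=\Tr(a_+x^{(3^k+1)/2})$, as
required.

Suppose that $\delta=-1$. On the edge $\{i,i+k\}$ with $0\le i<n$, the ratio of
the entries of $B^-$ and $B^+$ is $\delta$ if $i+k<n$, and is $-\delta$
otherwise. The product of these ratios is $\delta^n(-1)^k=(-1)^{n+1}$. The
formula in the proof of Lemma~\ref{minors}, together with
$\det B^+\ne\det B^-$, shows that this product is $-1$. So $n$ is even, and
$\gcd(k+n,2n)=1$. As $y_{k+n}=\pm y_k$ on $V_\pm$, equation \eqref{halves}
becomes $F_0(x)=\Tr(a_+x^{(3^{k+n}+1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed functions are planar since \eqref{cm} is. Conversely, let $f$ be
half-quadratic and planar. For $u\in\F_q^*$ the function $\Tr(uf)$ is
half-quadratic and bent, so $p=3$. We claim that there is an exponent
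$t=(3^k+1)/2$ with $\gcd(k,2n)=1$, not depending on $u$, such that
\begin{equation}\label{components}
\Tr(uf(x))=\Tr\bigl(a(u)x^t+b(u)x\bigr)\qquad\text{for all }u,x\in\F_q,
\end{equation}
where $a$ and $b$ are additive and $a$ is injective. For $n\le2$, the previous
proof gives \eqref{components} with $t=2$ and $a(u)\ne0$ for $u\ne0$. The maps
$a,b$ are additive because the coefficients in \eqref{components} are unique.

Now let $n\ge3$. The matrices $B^\pm(u)$ attached to $\Tr(uf)$ depend
additively on $u$, and hence so does $b(u):=B^+_{00}(u)$. For $u\ne0$ their
graph is an $n$-cycle preserved by $i\mapsto i+1$. Two different cycles of this
kind have no edge in common. So if $B^+(u)$ and $B^+(u')$ had different graphs
for some nonzero $u,u'$, then the graph of $B^+(u+u')$ would have $2n$ edges,
which is impossible. Thus \eqref{halves} holds with one value of $k$ for all
$u$. Its coefficients $a_\pm(u)$ are additive in $u$, and are nonzero for
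$u\ne0$. The additive group $\F_q$ is the union of the kernels of $a_+-a_-$ and
$a_++a_-$, so it equals one of them. Hence the sign $\delta$ does not depend on
$u$ either, and the claim follows with $a=a_+$.

Let $L$ and $M$ be the adjoints of $a$ and $b$ with respect to the pairing
$\Tr(uv)$. Then $L$ is bijective, and \eqref{components} says that
$f(x)=L(x^t)+M(x)$.
\end{proof}

\begin{remark}
The argument can be reversed, which gives a proof of the planarity of
\eqref{cm} that does not use the Chebyshev polynomials of \cite{CM}. Let
$n\ge3$ and $F(x)=\Tr(ax^{(3^k+1)/2})$, where $a\ne0$ and $\gcd(k,2n)=1$. Then
$B^+$ and $B^-$ are supported on one $n$-cycle, and their entries differ by
signs whose product is $(-1)^k=-1$. Hence \eqref{equal} holds, and therefore so
does \eqref{nonzero}. Each $W_F(c)$ is thus a nonzero multiple of $g^n$ in
$\Z[\zeta]$, so $|W_F(c)|^2\ge q$. Since $\sum_c|W_F(c)|^2=q^2$, equality holds
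for every $c$.
\end{remark}

\end{document}
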